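\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Prob}{\mathbf{Pr}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\dlr}{\hat d_{lr}}

\title{Minimax Estimators and Lower Bounds for Dimension Reduction in $l_1$ Using Cauchy Random Projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\em Cauchy random projections} map $n$ points of $\R^D$ linearly into $\R^k$, so that their $l_1$ distances can be recovered by a nonlinear estimator. Li, Hastie, and Church showed that $k\geq 8(1+\epsilon)\epsilon^{-2}(2\log n-\log\delta)$ suffices for relative error $\epsilon$ with probability $1-\delta$.

We determine the best possible form of this result. A likelihood ratio estimator has the smallest worst-case tail probability among all estimators, for every $k$ and every $0<\epsilon<1$. It needs only $k\geq(2\log n-\log 2\delta)/\psi(\epsilon)$, where $\psi(\epsilon)\geq\epsilon^2/4$ is given by an arithmetic-geometric mean. The coefficient $2/\psi(\epsilon)$ of $\log n$ cannot be lowered by any estimator based on the projected differences.

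We then allow the projection matrix to have an arbitrary distribution and to be known to the estimator. By an entropy argument for multivariate Cauchy laws, we prove that estimating one distance still requires $k\geq(2-o(1))\epsilon^{-2}\log(1/\delta)$ as $\epsilon,\delta\to0$, for large $D$. Thus $l_1$ needs asymptotically at least twice as many linear measurements as $l_2$, and Cauchy random projections, whose constant is $4$, are asymptotically within a factor of two of every linear method. Whether $4$ is optimal in this larger class is left open.
\end{abstract}

\section{Introduction}

This paper is about the number of linear measurements needed to estimate $l_1$ distances.

Let $\mathbf A\in\R^{n\times D}$ hold $n$ data points as its rows. A {\em linear random projection} replaces it with $\mathbf B=\mathbf{AR}$, where $\mathbf R\in\R^{D\times k}$ is drawn without looking at the data. In {\em Cauchy random projections} \citep{Indyk}, the entries of $\mathbf R$ are independent standard Cauchy variables. The $l_1$ distances in $\mathbf B$ cannot serve as estimates of those in $\mathbf A$ when $k$ is small \citep{BC}, so a nonlinear estimator is used instead.

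\citet{LHC} studied the sample median, the geometric mean, and the maximum likelihood estimator (MLE). Their main result is an analog of the Johnson-Lindenstrauss (JL) lemma. With the geometric mean, all distances are recovered within a factor $1\pm\epsilon$, with probability at least $1-\delta$, provided
\begin{align}\label{eqn_old}
k\geq \frac{G}{\epsilon^2}\left(2\log n-\log\delta\right),\qquad G=8(1+\epsilon),
\end{align}
and $k\geq\pi^2/(1.5\epsilon)$. Their sharper tail bounds, and the later bounds for quantile estimators by \citet{Li08}, give values of $G$ that tend to $\pi^2/2\approx4.93$ as $\epsilon\to0$. The asymptotic variance of the MLE points to the limit $4$, and \citet{AOO} proved the Bahadur efficiency of the Cauchy MLE. For finite $k$, \citet{LHC} suggested an approximate tail bound for the MLE, supported by simulations.

Two questions arise. Which estimator is the best for Cauchy random projections? And could a different random matrix do much better?

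We answer the first question exactly. One may take $G=4$ for all $0<\epsilon<1$ with no side condition, and we find the optimal $G$ for each $\epsilon$. The estimator comes from a classical construction of minimax intervals for a location parameter \citep{Huber,Zehnwirth}; see also \citet{GLPV}. Our part is to work it out for this problem and to prove the matching lower bound for $n$ points.

The second question is harder, and our main technical contribution concerns it. The order $\epsilon^{-2}\log(1/\delta)$ is known to be necessary for linear sketches \citep{GW}; see \citet{JW} and \citet{KMN} for related bounds. The usual argument feeds the sketch i.i.d.\ normal data of unknown scale. It cannot give a constant above $1$, the constant for $l_2$, because that many measurements suffice to estimate a normal scale. We use Cauchy data instead and obtain the constant $2$. The difficulty is that a linear image of independent Cauchy variables has dependent coordinates, and in general no change of basis makes them independent.

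Section~\ref{sec_review} reviews linear random projections, and Section~\ref{sec_results} lists our results. Section~\ref{sec_lr} introduces the likelihood ratio estimator. Sections~\ref{sec_cauchy} and~\ref{sec_general} give the lower bounds for Cauchy projections and for arbitrary projections, respectively. Section~\ref{sec_conclusion} states what remains open. The proofs are in the appendices.

\section{Review of Linear Random Projections}\label{sec_review}

Let $u_1,\dots,u_n\in\R^D$ be the data points and $v_i=\mathbf R^{\mathrm T}u_i$ their images. For one pair, we write
\[
x=(x_1,\dots,x_k)=v_1-v_2,\qquad d=\|u_1-u_2\|_1 .
\]
Logarithms are natural, and $\KL$ denotes the Kullback-Leibler divergence.

\subsection{Normal Random Projections}

If $\mathbf R$ has i.i.d.\ $N(0,1)$ entries, then $\frac1k\sum_jx_j^2$ estimates $\|u_1-u_2\|_2^2$. It has relative error at most $\epsilon$ with probability $1-\delta$ when $k=(4+o(1))\epsilon^{-2}\log(1/\delta)$, as $\epsilon,\delta\to0$. \citet{BGK} proved that no JL distribution has a smaller constant. For the distance itself, rather than its square, this threshold reads
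\begin{align}\label{eqn_l2}
k=(1+o(1))\,\epsilon^{-2}\log(1/\delta).
\end{align}
Maps that depend on the data are a separate matter \citep[see][]{Jain}, which we do not consider.

\subsection{Cauchy Random Projections}

If $\mathbf R$ has i.i.d.\ $C(0,1)$ entries, then by 1-stability the $x_j$ are i.i.d.\ $C(0,d)$. That is, $x$ has density $p_d$, where
\begin{align}
p_t(x)=\prod_{j=1}^k\frac{t}{\pi(t^2+x_j^2)} .
\end{align}
In this setting, as in \citet{LHC}, an estimator is a measurable function of $x$.

\subsection{Arbitrary Linear Projections}

An {\em $(\epsilon,\delta)$-sketch} consists of a random matrix $\mathbf R\in\R^{D\times k}$, with any distribution, and an estimator $\hat d$ that may depend on $\mathbf R^{\mathrm T}u$, on $\mathbf R$, and on further random bits, such that
\[
\Prob\left(\big|\hat d-\|u\|_1\big|>\epsilon\|u\|_1\right)\leq\delta\qquad\text{for every fixed }u\in\R^D .
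\]
We denote by $k^*(\epsilon,\delta)$ the least $k$ for which such a sketch exists for every $D$.

\section{Main Results}\label{sec_results}

Let $\mathrm{AGM}(a,b)$ be the common limit of the iteration $(a,b)\mapsto(\frac{a+b}2,\sqrt{ab})$. For $0<\epsilon<1$, define
\begin{align}
\psi(\epsilon)=\log\frac{\mathrm{AGM}(1-\epsilon,1+\epsilon)}{\sqrt{1-\epsilon^2}},\qquad
\tau(\epsilon)=\frac12\log\frac{1+\epsilon}{1-\epsilon},\qquad
\Delta_k(\epsilon)=\int_{\R^k}\min(p_{1-\epsilon},p_{1+\epsilon}).
\end{align}

\subsection{The Likelihood Ratio Estimator}

The estimator $\dlr$ is the positive root $\theta$ of
\begin{align}\label{eqn_lr}
\sum_{j=1}^k\log\frac{\theta^2+(1+\epsilon)^2x_j^2}{\theta^2+(1-\epsilon)^2x_j^2}=k\log\frac{1+\epsilon}{1-\epsilon}.
\end{align}
\begin{itemize}
\item Its tail probability is exactly $\Delta_k(\epsilon)$, and $\Delta_k(\epsilon)\leq e^{-k\psi(\epsilon)}\leq e^{-k\epsilon^2/4}$ (Lemma~\ref{lem_tail}).
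\item Consequently, (\ref{eqn_old}) holds with $G=\epsilon^2/\psi(\epsilon)\leq4$ (Lemma~\ref{lem_JL}). Some values are:
\end{itemize}
\begin{center}
\begin{tabular}{l|cccc}
$\epsilon$ & $\to0$ & 0.2 & 0.5 & 0.8\\\hline
$8(1+\epsilon)$ & 8 & 9.6 & 12 & 14.4\\
$\epsilon^2/\psi(\epsilon)$ & 4 & 3.91 & 3.41 & 2.36
\end{tabular}
\end{center}

\subsection{Lower Bounds for Cauchy Random Projections}
\begin{itemize}
\item No estimator has worst-case tail probability below $\Delta_k(\epsilon)$ (Lemma~\ref{lem_minimax}).
\item For $n$ points and a fixed $\delta$, every estimator needs $k\geq(2-o(1))\log n/\psi(\epsilon)$. So $G=\epsilon^2/\psi(\epsilon)$ is optimal for each $\epsilon$ (Lemma~\ref{lem_npoint}).
\item The approximate tail bound suggested for the MLE fails for all large $k$ (Lemma~\ref{lem_mle}), although $\dlr$ satisfies it.
\end{itemize}

\subsection{Lower Bounds for Arbitrary Linear Projections}
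\begin{itemize}
\item For $0<\epsilon<1/5$ and $k=k^*(\epsilon,\delta)$, we have (Lemma~\ref{lem_sketch})
\[
\log\frac1\delta\leq\frac{k\epsilon^2}{2(1-4\epsilon)}+\frac65\,\epsilon\sqrt k+\frac17 .
\]
\item Hence, as $\epsilon,\delta\to0$ at any relative rate,
\begin{align}\label{eqn_sandwich}
(2-o(1))\,\epsilon^{-2}\log(1/\delta)\ \leq\ k^*(\epsilon,\delta)\ \leq\ \left\lceil4\,\epsilon^{-2}\log(1/\delta)\right\rceil .
\end{align}
The left side is twice the threshold (\ref{eqn_l2}) for $l_2$.
\end{itemize}

\section{The Likelihood Ratio Estimator}\label{sec_lr}

An answer $\theta$ is acceptable exactly when $d$ lies between $\theta/(1+\epsilon)$ and $\theta/(1-\epsilon)$. We place this interval so that the likelihood is equal at its two ends:
\[
p_{\theta/(1+\epsilon)}(x)=p_{\theta/(1-\epsilon)}(x).
\]
This is equation (\ref{eqn_lr}). If no $x_j$ is zero, the left side of (\ref{eqn_lr}) decreases strictly from twice the right side to zero as $\theta$ runs over $(0,\infty)$. So the root is unique, and bisection finds it at a cost of $O(k)$ per step. If some $x_j$ is zero, we put $\dlr=0$, which is the correct answer when $d=0$.

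The following lemma is proved in Appendix~\ref{app_tail}.

\begin{lemma}\label{lem_tail}
For all $k\geq1$, $d>0$, and $0<\epsilon<1$,
\begin{align}
&\Prob\left(|\dlr-d|>\epsilon d\right)=\Delta_k(\epsilon),\label{eqn_exact}\\
&\exp\left(-k\psi(\epsilon)-\tau(\epsilon)\sqrt k\right)\leq\Delta_k(\epsilon)\leq\exp\left(-k\psi(\epsilon)\right).\label{eqn_two_sided}
\end{align}
Moreover, $\psi(\epsilon)\geq-\frac14\log(1-\epsilon^2)\geq\epsilon^2/4$, and $\psi(\epsilon)=\epsilon^2/4+O(\epsilon^4)$.
\end{lemma}

The exponent $\psi$ is the Chernoff information between two Cauchy laws. Its expression as an elliptic integral is known \citep{NO,KK}.

A union bound over fewer than $n^2/2$ pairs gives the improved JL analog.

\begin{lemma}\label{lem_JL}
Let $0<\epsilon,\delta<1$, and suppose that
\[
k\geq\frac{2\log n-\log(2\delta)}{\psi(\epsilon)},
\]
which holds in particular if $k\geq4\epsilon^{-2}(2\log n-\log\delta)$. For any $n$ points, with probability at least $1-\delta$, the bound $|\dlr-d|\leq\epsilon d$ holds for all pairs simultaneously.
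\end{lemma}

\section{Lower Bounds for Cauchy Random Projections}\label{sec_cauchy}

We begin with one pair. The argument (Appendix~\ref{app_minimax}) is a standard one, and we state it for a general scale family because Section~\ref{sec_general} uses it again.

\begin{lemma}\label{lem_minimax}
Let $f$ be a probability density on $\R^k$, and let $\Prob_t$ refer to an observation with density $f_t(x)=t^{-k}f(x/t)$. Let $0<\epsilon<1$, $\rho>\frac{1+\epsilon}{1-\epsilon}$, and $N\geq2$. Every estimator $\hat d$ satisfies
\begin{align}\label{eqn_average}
\frac1N\sum_{i=1}^N\Prob_{\rho^i}\left(|\hat d-\rho^i|>\epsilon\rho^i\right)\geq\left(1-\frac1N\right)\int\min(f_1,f_\rho).
\end{align}
In particular, for Cauchy random projections, $\sup_{d>0}\Prob(|\hat d-d|>\epsilon d)\geq\Delta_k(\epsilon)$.
\end{lemma}

Thus $\dlr$ is exactly minimax. The union bound behind Lemma~\ref{lem_JL} could still be wasteful, since pairs with a common point have dependent errors. The next lemma, proved in Appendix~\ref{app_npoint}, shows that it is not.

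\begin{lemma}\label{lem_npoint}
Let $n\geq2$, $k\geq1$, and $0<\epsilon<1$. For every estimator $\hat d:\R^k\to\R$ there are $n$ points in $\R^n$ for which, under Cauchy random projections,
\begin{align}
\Prob\left(|\hat d-d|\leq\epsilon d\text{ for all pairs}\right)\leq\frac{10}{\lfloor n/2\rfloor}\exp\left(\frac{k\psi(\epsilon)}2+4\tau(\epsilon)\sqrt k\right).
\end{align}
\end{lemma}

\noindent\textbf{Remark on Lemma \ref{lem_npoint}}: Fix $\delta\in(0,1)$ and $\epsilon_0<1$. The ratio $\tau^2/\psi$ is bounded on $(0,\epsilon_0]$. By Lemmas~\ref{lem_JL} and~\ref{lem_npoint}, the least $k$ that works for all sets of $n$ points is therefore
\[
\frac{2\log n+O(\sqrt{\log n})}{\psi(\epsilon)},\qquad\text{uniformly in }0<\epsilon\leq\epsilon_0 .
\]

For the bias-corrected MLE, \citet{LHC} derived from an inverse Gaussian fit the approximate bound
\begin{align}\label{eqn_ig}
\Prob\left(|\hat d-d|\geq\epsilon d\right)\leq2\exp\left(-\frac{\epsilon^2/(1+\epsilon)}{2(2/k+3/k^2)}\right),
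\end{align}
and checked it by simulation for probabilities down to $10^{-10}$. By Lemma~\ref{lem_tail}, $\dlr$ satisfies (\ref{eqn_ig}) for all $k$. For the MLE, the argument of \citet{Bahadur} shows that it cannot continue indefinitely (Appendix~\ref{app_mle}).

\begin{lemma}\label{lem_mle}
Fix $0<\epsilon<1$ and $d>0$. Every consistent sequence of estimators, including the MLE with or without bias correction, violates (\ref{eqn_ig}) for all sufficiently large $k$.
\end{lemma}

There is no conflict, because $\dlr$ is tuned to $\epsilon$ and is not consistent when $\epsilon$ is held fixed.

\section{Lower Bounds for Arbitrary Linear Projections}\label{sec_general}

We now exchange the roles of the data and the matrix. Fix $\mathbf R$, with rows $w_1,\dots,w_D\in\R^k$, and let the {\em data} vector be $u=t(C_1,\dots,C_D)$, with $C_i$ i.i.d.\ $C(0,1)$. For large $D$, the norm $\|u\|_1$ is close to a known multiple of $t$. A sketch must therefore estimate $t$ from the single observation $t\sum_iC_iw_i$.

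The key lemma limits how well this can be done. The bound depends on $k$ but not on $D$ or on the vectors $w_i$.

\begin{lemma}\label{lem_overlap}
Let $w_1,\dots,w_D$ span $\R^k$, and let $f_t$ be the density of $t\sum_{i=1}^DC_iw_i$. For $0<\epsilon\leq1/5$,
\begin{align}\label{eqn_overlap}
\int_{\R^k}\min(f_{1-\epsilon},f_{1+\epsilon})\geq\exp\left(-\frac{k\epsilon^2}{2(1-4\epsilon)}-\frac65\,\epsilon\sqrt k-\frac17\right).
\end{align}
\end{lemma}

The proof, in Appendix~\ref{app_overlap}, uses the fact that $t$ is both a scale parameter and the time of a jump process. Since it is a scale, the entropy of $f_t$ is a constant plus $k\log t$. Since it is a time, the derivative of the entropy is an integral over jumps, as in de Bruijn's identity for the heat flow \citep{Stam}. This integral must then equal $k$ at $t=1$, whatever the $w_i$ are. We bound the derivative of a suitable divergence by the same integral, one jump at a time. Comparing two times of a semigroup through a differential inequality is in the spirit of \citet{LY}.

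The lower bound for sketches follows, as shown in Appendix~\ref{app_sketch}.

\begin{lemma}\label{lem_sketch}
Let $0<\epsilon<1/5$ and $0<\delta<1$. If an $(\epsilon,\delta)$-sketch with $k$ columns exists for every $D$, then
\begin{align}\label{eqn_sketch}
\log\frac1\delta\leq\frac{k\epsilon^2}{2(1-4\epsilon)}+\frac65\,\epsilon\sqrt k+\frac17 .
\end{align}
\end{lemma}

\noindent\textbf{Remarks on Lemma \ref{lem_sketch}}: (1) As $\delta\to0$, (\ref{eqn_sketch}) forces $k\epsilon^2\to\infty$, so the first term on the right dominates. Together with Lemma~\ref{lem_tail}, this gives (\ref{eqn_sandwich}). (2) Nothing is assumed about independence, sparsity, or precision of the entries of $\mathbf R$. (3) The proof lets $D\to\infty$, and we have not tried to find the smallest $D$ for which the bound applies.

\section{Conclusion}\label{sec_conclusion}

For Cauchy random projections, the likelihood ratio estimator has the smallest possible worst-case tail probability at every sample size. The optimal constant in the JL analog (\ref{eqn_old}) is $G=\epsilon^2/\psi(\epsilon)\leq4$.

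For arbitrary linear projections, we have placed the constant for one pair between $2$ and $4$, which separates $l_1$ from $l_2$. We conjecture that the answer is $4$, but we have not proved it. By the argument of Appendix~\ref{app_sketch}, it would be enough to show that the left side of (\ref{eqn_overlap}) is smallest when the coordinates are independent. The laws in Lemma~\ref{lem_overlap} cannot be avoided in this question. If the rows of $\mathbf R$ are drawn independently from $f_1$, then $x$ has density $f_d$. So any such law whose scale is easier to estimate would give a better projection method.

\appendix

\section{Proof of Lemma \ref{lem_tail}}\label{app_tail}

Write $a=1-\epsilon$, $b=1+\epsilon$, and $r=b/a$. The function $\theta\mapsto\log(p_{\theta/a}(x)/p_{\theta/b}(x))$ is the left side of (\ref{eqn_lr}) minus the right side. Almost surely it is strictly decreasing, with its zero at $\dlr$. Evaluating it at $\theta=bd$ and $\theta=ad$ gives
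\[
\dlr>bd\iff p_{rd}(x)>p_d(x),\qquad\dlr<ad\iff p_{d/r}(x)>p_d(x).
\]
By rescaling, the two events have probabilities $\int_{p_b>p_a}p_a$ and $\int_{p_a>p_b}p_b$. The set $\{p_a=p_b\}$ is null, since $p_b/p_a$ is strictly increasing along each ray from the origin. Adding the two probabilities proves (\ref{eqn_exact}).

Gauss's formula
\[
\int_{-\infty}^\infty\frac{dy}{\sqrt{(a^2+y^2)(b^2+y^2)}}=\frac{\pi}{\mathrm{AGM}(a,b)}
\]
shows that $\int\sqrt{p_ap_b}=e^{-k\psi}$. Hence $q=e^{k\psi}\sqrt{p_ap_b}$ is a probability density, with i.i.d.\ coordinates. Put
\[
\lambda(y)=\frac12\log\frac{b(a^2+y^2)}{a(b^2+y^2)},\qquad\text{so that }|\lambda|\leq\tau .
\]
Then
\begin{align}\label{eqn_tilt}
\frac{q(x)}{p_a(x)}=\prod_{j=1}^ke^{\psi+\lambda(x_j)},\qquad\frac{q(x)}{p_b(x)}=\prod_{j=1}^ke^{\psi-\lambda(x_j)} .
\end{align}
The substitution $y\mapsto ab/y$ preserves the one-dimensional marginal of $q$ and changes the sign of $\lambda$. So $\E_q\lambda(x_j)=0$, and $\E_q|\sum_j\lambda(x_j)|\leq\tau\sqrt k$. By (\ref{eqn_tilt}),
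\[
\Delta_k(\epsilon)=e^{-k\psi}\,\E_q\exp\Big(-\Big|\sum_j\lambda(x_j)\Big|\Big).
\]
The expectation is at most $1$, and by Jensen's inequality it is at least $e^{-\tau\sqrt k}$. This proves (\ref{eqn_two_sided}).

Finally, let $g=\sqrt{1-\epsilon^2}$. Then $\mathrm{AGM}(a,b)=\mathrm{AGM}(1,g)$ lies between $\sqrt g$ and $(1+g)/2$, and so
\[
-\frac14\log(1-\epsilon^2)\leq\psi(\epsilon)\leq\log\frac{1+1/g}2 .
\]
Both sides are $\epsilon^2/4+O(\epsilon^4)$, and the left side is at least $\epsilon^2/4$. \qed

\section{Proof of Lemma \ref{lem_minimax}}\label{app_minimax}

The sets $S_i=\{x:|\hat d(x)-\rho^i|\leq\epsilon\rho^i\}$ are disjoint, by the choice of $\rho$. Therefore
\[
\sum_{i=1}^N\int_{S_i}f_{\rho^i}\leq\int\max_{1\leq i\leq N}f_{\rho^i}\leq\int f_\rho+\sum_{i=1}^{N-1}\int\left(f_{\rho^{i+1}}-f_{\rho^i}\right)_+ .
\]
By rescaling, each term of the last sum equals $1-\int\min(f_1,f_\rho)$. This gives (\ref{eqn_average}). For a randomized estimator, we condition on its random bits first.

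For $f_t=p_t$, let $N\to\infty$ and then $\rho\downarrow\frac{1+\epsilon}{1-\epsilon}$. By dominated convergence and rescaling, $\int\min(p_1,p_\rho)\to\Delta_k(\epsilon)$. \qed

\section{Proof of Lemma \ref{lem_npoint}}\label{app_npoint}

We use a second moment argument of the kind known in information theory as mutual covering \citep{EM}.

Take $\epsilon'\in(\epsilon,1)$, and let $a,b,q,\psi,\tau$ be as in Appendix~\ref{app_tail}, but with $\epsilon'$ in place of $\epsilon$. Since $(1+\epsilon)a<(1-\epsilon)b$, no answer is acceptable for both $d=a$ and $d=b$. So there is $t\in\{a,b\}$ for which
\[
F=\{x:|\hat d(x)-t|>\epsilon t\}
\]
has $q$-probability at least $1/2$. Let $u_i=\frac t2e_i$ for $i=1,\dots,n$, where the $e_i$ are the standard basis vectors. All distances equal $t$, and the images $v_i$ are i.i.d.\ with density $p_{t/2}$. Call their law $P$. We must show that some $v_i-v_j$ is likely to lie in $F$.

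Define
\[
L(v,w)=\frac{q(v-w)}{p_t(v-w)},\qquad L_1(v)=\int L(v,w)P(dw),\qquad Q=L\cdot(P\otimes P).
\]
Under $P\otimes P$, the difference $v-w$ has density $p_t$. So $Q$ is a probability measure under which $v-w$ has density $q$. It is symmetric in $v$ and $w$, both of its marginals equal $Q_1=L_1P$, and the $k$ pairs of coordinates are i.i.d.\ under it.

By (\ref{eqn_tilt}), $\E_Q\log L=k\psi$. Moreover,
\[
\E_Q\log L-2\,\E_Q\log L_1(v)=\KL(Q\,\|\,Q_1\otimes Q_1)\geq0,
\]
so $\E_Q\log L_1(v)\leq k\psi/2$. Both $L$ and $L_1$ are products of $k$ coordinatewise factors lying in $[e^{\psi-\tau},e^{\psi+\tau}]$. Their logarithms thus have variance at most $k\tau^2$ under $Q$.

Let $M=\exp(k\psi/2+4\tau\sqrt k)$, and let $T$ be the set of pairs $(v,w)$ with
\[
v-w\in F,\qquad L(v,w)\leq M^2,\qquad L_1(v)\leq M,\qquad L_1(w)\leq M .
\]
By Chebyshev's inequality, each of the last three conditions fails with $Q$-probability at most $1/16$. Hence $Q(T)\geq5/16$.

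Put $m=\lfloor n/2\rfloor$, $h=L\mathbf 1_T$, and
\[
Z=\sum_{i=1}^m\sum_{j=m+1}^{2m}h(v_i,v_j),\qquad\text{so that }\E Z=m^2Q(T).
\]
We have $h\leq M^2$. We also have $\int h(v,w)P(dw)\leq M$ for every $v$, since this integral is at most $L_1(v)$ and vanishes when $L_1(v)>M$. The same holds with the two arguments exchanged. So each term of $Z$ has second moment at most $M^2Q(T)$, and two terms sharing one index have covariance at most $MQ(T)$. Other pairs of terms are independent. If $M\leq m$, then
\[
\Prob(Z=0)\leq\frac{\mathrm{Var}(Z)}{(\E Z)^2}\leq\frac{m^2M^2+2m^3M}{m^4\,Q(T)}\leq\frac{48}5\cdot\frac Mm .
\]
If $M>m$, the final bound holds trivially. When $Z>0$, some distance is estimated wrongly. Since $48/5<10$, the lemma follows by taking $\epsilon'$ close enough to $\epsilon$. \qed

\section{Proof of Lemma \ref{lem_mle}}\label{app_mle}

If $y\sim C(0,t)$, then $\E\log(y^2+s^2)=2\log(t+s)$. This is the Poisson formula for the function $2\log|z+\sqrt{-1}s|$, which is harmonic in the upper half plane. It follows that
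\[
\KL\big(C(0,t)\,\|\,C(0,d)\big)=\log\frac{(t+d)^2}{4td}=:J(t).
\]
Fix $t>(1+\epsilon)d$ and $\eta>0$. By consistency and the law of large numbers, the event
\[
\left\{\hat d\geq(1+\epsilon)d,\quad\log(p_t/p_d)\leq k(J(t)+\eta)\right\}
\]
has probability tending to $1$ under $p_t$. Under $p_d$, its probability is then at least $(1-o(1))e^{-k(J(t)+\eta)}$. Letting $\eta\downarrow0$ and $t\downarrow(1+\epsilon)d$, we obtain
\[
\liminf_{k\to\infty}\frac1k\log\Prob\left(|\hat d-d|\geq\epsilon d\right)\geq-\log\left(1+\frac{\epsilon^2}{4(1+\epsilon)}\right)>-\frac{\epsilon^2}{4(1+\epsilon)} .
\]
The last quantity is the exponential rate of the right side of (\ref{eqn_ig}). \qed

\section{Proof of Lemma \ref{lem_overlap}}\label{app_overlap}

The left side of (\ref{eqn_overlap}) is unchanged by an invertible linear map of $\R^k$. So we may assume that $w_1,\dots,w_k$ are the standard basis vectors, and that no $w_i$ is zero. Write $f=f_1$. All scale parameters below lie in $[1/2,2]$. The letter $M$ denotes finite constants that may depend on $k$, $D$, and the $w_i$. They serve only to justify convergence.

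\subsection{The Entropy Identity}

We have
\[
f_t(x)=\int_{\R^{D-k}}p_t\Big(x-\sum_{i>k}y_iw_i\Big)\prod_{i>k}\frac{t\,dy_i}{\pi(t^2+y_i^2)} .
\]
The bounds $|\nabla p_t|+|\nabla^2p_t|\leq Mp_t$ and $p_t(x+z)\leq M(1+|z|)^{2k}p_t(x)$ follow from the formula for $p_t$, and they are preserved by this averaging. Each of the $D$ Cauchy factors in the integrand has logarithmic derivative in $t$ at most $1/t$ in absolute value. Hence $f_t>0$, and
\begin{align}\label{eqn_regular}
|\nabla f_t|+|\nabla^2f_t|+|\partial_tf_t|\leq Mf_t,\qquad
\frac{f_s}{f_t}\leq M,\qquad
\left|\log\frac{f_t(x+z)}{f_t(x)}\right|\leq M\log(1+|z|).
\end{align}
Also $\int f_t(x)\log(2+|x|)\,dx\leq M$.

Let $\nu$ be the sum over $i$ of the images of the measure $dy/(\pi y^2)$ under the maps $y\mapsto yw_i$. It is symmetric, it integrates $|z|^2$ on $\{|z|\leq1\}$ and $\log(2+|z|)$ on $\{|z|>1\}$, and
\[
\int(1-\cos\xi^{\mathrm T}z)\,\nu(dz)=\sum_{i=1}^D|\xi^{\mathrm T}w_i| .
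\]
The characteristic function of $f_t$ is $\exp(-t\sum_i|\xi^{\mathrm T}w_i|)$. Fourier inversion therefore gives
\begin{align}\label{eqn_evolution}
\partial_tf_t(x)=\frac12\int\big(f_t(x+z)+f_t(x-z)-2f_t(x)\big)\,\nu(dz).
\end{align}

For a function $g$ of $x$ and a function $\Xi$ of $(x,z)$, we write
\[
[g]=g(x+z)-g(x),\qquad\langle\Xi\rangle=\frac12\iint\Xi(x,z)\,\nu(dz)\,dx .
\]
We claim that, whenever $|[g]|\leq M\log(1+|z|)$,
\begin{align}\label{eqn_parts}
\int g\,\partial_tf_t\,dx=-\big\langle[g][f_t]\big\rangle .
\end{align}
Indeed, for each fixed $z$, a translation of $x$ shows that
\[
\int g(x)\big(f_t(x+z)+f_t(x-z)-2f_t(x)\big)dx=-\int[g][f_t]\,dx .
\]
By (\ref{eqn_regular}), the absolute value of either integrand has integral at most $M|z|^2$ for $|z|\leq1$, and at most $M\log(2+|z|)$ for $|z|>1$. So Fubini's theorem applies, and (\ref{eqn_evolution}) gives (\ref{eqn_parts}).

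By scaling, $-\int f_t\log f_t=-\int f\log f+k\log t$. We differentiate at $t=1$, which (\ref{eqn_regular}) allows, and apply (\ref{eqn_parts}) with $g=1+\log f$. The result is
\begin{align}\label{eqn_entropy}
\langle W\rangle=k,\qquad\text{where }W=[f][\log f]\geq0 .
\end{align}

\subsection{An Elementary Inequality}

The logarithmic mean is at most the arithmetic mean. That is, for $A,B>0$,
\begin{align}\label{eqn_logmean}
\frac{2(A-B)^2}{A+B}\leq(A-B)\log\frac AB .
\end{align}
Let $0<\eta<1/4$ and $c=1\pm2\eta$. We claim that, for all $A,B>0$ and all real $y$,
\begin{align}\label{eqn_young}
(A-B)y-cA(e^y-1)-cB(e^{-y}-1)\leq\frac{\eta^2}{1-4\eta}(A-B)\log\frac AB .
\end{align}
Put $\theta=(1-c)(A-B)/(A+B)$. Then $A-B=A(c+\theta)-B(c-\theta)$, so the left side equals
\[
A\big\{(c+\theta)y-c(e^y-1)\big\}+B\big\{(c-\theta)(-y)-c(e^{-y}-1)\big\}.
\]
For $v>0$, Taylor's theorem at $v=c$ gives
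\[
\sup_y\big\{vy-c(e^y-1)\big\}=v\log\frac vc-v+c\leq\frac{(v-c)^2}{2\min(v,c)} .
\]
Since $c-|\theta|\geq1-4\eta$, the left side of (\ref{eqn_young}) is at most
\[
\frac{(A+B)\theta^2}{2(1-4\eta)}=\frac{\eta^2}{1-4\eta}\cdot\frac{2(A-B)^2}{A+B},
\]
and (\ref{eqn_logmean}) proves the claim.

\subsection{Smoothing the Minimum}

Let $\sigma=\epsilon\sqrt k$ and $\gamma=\sigma+1/5$. For two scales $t_1,t_2$, define
\[
m=\left(\frac{f_{t_1}^{-1/\gamma}+f_{t_2}^{-1/\gamma}}2\right)^{-\gamma},\qquad
\omega_i=\frac12\left(\frac m{f_{t_i}}\right)^{1/\gamma},\qquad
K(s,t_1,t_2)=\int f_s\log\frac{f_s}m .
\]
Then $\omega_1+\omega_2=1$, $\partial_{t_i}\log m=\omega_i\,\partial_{t_i}\log f_{t_i}$, and $m\leq2^\gamma\min(f_{t_1},f_{t_2})$. Put $H(\eta)=K(1,1-\eta,1+\eta)$, so that $H(0)=0$. Jensen's inequality gives $\int m\geq e^{-K}$, and hence
\begin{align}\label{eqn_jensen}
-\log\int\min(f_{1-\epsilon},f_{1+\epsilon})\leq H(\epsilon)+\gamma\log2 .
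\end{align}

By (\ref{eqn_regular}), $K$ is continuously differentiable, and we may differentiate under the integral sign. Multiplying $s,t_1,t_2$ by a common factor does not change $K$, so
\[
s\,\partial_sK+t_1\partial_{t_1}K+t_2\partial_{t_2}K=0 .
\]
From now on, $(s,t_1,t_2)=(1,1-\eta,1+\eta)$ with $0<\eta\leq\epsilon$. Adding the last identity to $\eta H'(\eta)=-\eta\,\partial_{t_1}K+\eta\,\partial_{t_2}K$ gives
\begin{align}\label{eqn_euler}
\eta H'(\eta)=\partial_sK+c_1\partial_{t_1}K+c_2\partial_{t_2}K,\qquad c_1=1-2\eta,\quad c_2=1+2\eta .
\end{align}

The functions $\Phi=\log(f/m)$ and $g_i=\omega_if/f_{t_i}$ are bounded and have bounded gradients, by (\ref{eqn_regular}). So (\ref{eqn_parts}) applies to them. Using $\int\partial_sf_s=0$, we find
\[
\partial_sK=\int\Phi\,\partial_sf_s=-\big\langle[\Phi][f]\big\rangle,\qquad
\partial_{t_i}K=-\int g_i\,\partial_{t_i}f_{t_i}=\big\langle[g_i][f_{t_i}]\big\rangle .
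\]
Thus (\ref{eqn_euler}) becomes
\begin{align}\label{eqn_xi}
\eta H'(\eta)=\langle\Xi\rangle,\qquad\Xi=-[\Phi][f]+\sum_{i=1}^2c_i[g_i][f_{t_i}] .
\end{align}

\subsection{The Bound for One Jump}

We show that, for every $(x,z)$,
\begin{align}\label{eqn_pointwise}
\Xi\leq\eta^2\left(\frac1{1-4\eta}+\frac1\sigma\right)W .
\end{align}
Write $\alpha=f(x)$, $\beta=f(x+z)$, $\omega_i=\omega_i(x)$, and $\omega_i'=\omega_i(x+z)$. Then $W=(\alpha-\beta)\log(\alpha/\beta)$. Define
\[
A_i=\alpha\omega_i',\qquad B_i=\beta\omega_i,\qquad y_i=\big[\log(f/f_{t_i})\big],
\]
and
\[
\Lambda=\sum_{i=1}^2(A_i-B_i)\log\frac{\omega_i'}{\omega_i}=\alpha\,\KL(\omega'\|\omega)+\beta\,\KL(\omega\|\omega') .
\]

We need three identities. First, expanding the product gives
\begin{align}\notag
[g_i][f_{t_i}]&=\beta\omega_i'+\alpha\omega_i-A_ie^{y_i}-B_ie^{-y_i}\\
&=(\alpha-\beta)(\omega_i-\omega_i')-A_i(e^{y_i}-1)-B_i(e^{-y_i}-1).\label{eqn_id1}
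\end{align}
Second, $\log(f/f_{t_i})=\Phi+\gamma\log(2\omega_i)$, so $y_i=[\Phi]+\gamma\log(\omega_i'/\omega_i)$. As $\sum_i(A_i-B_i)=\alpha-\beta=-[f]$, this gives
\begin{align}\label{eqn_id2}
-[\Phi][f]=\sum_i(A_i-B_i)y_i-\gamma\Lambda .
\end{align}
Third, $\log(A_i/B_i)=\log(\alpha/\beta)+\log(\omega_i'/\omega_i)$, so
\begin{align}\label{eqn_id3}
\sum_i(A_i-B_i)\log\frac{A_i}{B_i}=W+\Lambda .
\end{align}

Let $\zeta=\omega_2-\omega_2'$, so that $\sum_ic_i(\omega_i-\omega_i')=4\eta\zeta$. Substituting (\ref{eqn_id1}) and (\ref{eqn_id2}) into (\ref{eqn_xi}), and then applying (\ref{eqn_young}) and (\ref{eqn_id3}), we obtain
\begin{align*}
\Xi&=\sum_i\Big\{(A_i-B_i)y_i-c_iA_i(e^{y_i}-1)-c_iB_i(e^{-y_i}-1)\Big\}-\gamma\Lambda+4\eta(\alpha-\beta)\zeta\\
&\leq\frac{\eta^2}{1-4\eta}(W+\Lambda)-\gamma\Lambda+4\eta(\alpha-\beta)\zeta .
\end{align*}
Since $\eta\leq1/5$, we have $\eta^2/(1-4\eta)\leq1/5=\gamma-\sigma$. Pinsker's inequality gives $\Lambda\geq2(\alpha+\beta)\zeta^2$. Therefore
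\[
\Xi-\frac{\eta^2}{1-4\eta}W\leq4\eta(\alpha-\beta)\zeta-2\sigma(\alpha+\beta)\zeta^2
\leq\frac{\eta^2}\sigma\cdot\frac{2(\alpha-\beta)^2}{\alpha+\beta}\leq\frac{\eta^2}\sigma W,
\]
where we maximized over $\zeta$ and then used (\ref{eqn_logmean}). This proves (\ref{eqn_pointwise}).

\subsection{Completing the Proof}

By (\ref{eqn_entropy}), (\ref{eqn_xi}), and (\ref{eqn_pointwise}),
\[
H'(\eta)\leq k\eta\left(\frac1{1-4\epsilon}+\frac1\sigma\right),\qquad0<\eta\leq\epsilon .
\]
We integrate from $0$ to $\epsilon$ and recall that $\sigma=\epsilon\sqrt k$. Then (\ref{eqn_jensen}) yields
\[
-\log\int\min(f_{1-\epsilon},f_{1+\epsilon})\leq\frac{k\epsilon^2}{2(1-4\epsilon)}+\left(\frac12+\log2\right)\epsilon\sqrt k+\frac{\log2}5 .
\]
Since $\frac12+\log2<\frac65$ and $\frac{\log2}5<\frac17$, the lemma follows. \qed

\section{Proof of Lemma \ref{lem_sketch}}\label{app_sketch}

Let $C=(C_1,\dots,C_D)$ have i.i.d.\ $C(0,1)$ entries, independent of the sketch, and let $s_D=\frac2\pi D\log D$. Then
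\begin{align}\label{eqn_wlln}
\|C\|_1/s_D\to1\quad\text{in probability, as }D\to\infty .
\end{align}
To see this, put $T=D\sqrt{\log D}$. The probability that some $|C_j|$ exceeds $T$ is at most $2D/(\pi T)$, which tends to $0$. The sum $\sum_j|C_j|\mathbf 1\{|C_j|\leq T\}$ has mean $\frac D\pi\log(1+T^2)=(1+o(1))s_D$ and variance at most $2DT/\pi=o(s_D^2)$.

Fix $\epsilon<\epsilon'<\epsilon''\leq1/5$ and $N\geq2$, and put $\rho=\frac{1+\epsilon''}{1-\epsilon''}$. Choose $i$ uniformly from $\{1,\dots,N\}$, independently of everything else, and run the sketch on $u=\rho^iC/s_D$. The guarantee of the sketch holds conditionally on $u$. If its answer is acceptable and $\|C\|_1/s_D$ is close enough to $1$, then $|\hat d-\rho^i|\leq\epsilon'\rho^i$. So (\ref{eqn_wlln}) gives
\begin{align}\label{eqn_upper}
\Prob\left(|\hat d-\rho^i|>\epsilon'\rho^i\right)\leq\delta+o(1),\qquad D\to\infty .
\end{align}

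Now condition instead on $\mathbf R$ and on the random bits of the estimator. The estimator becomes a fixed function of $\rho^i\sum_jC_jw_j$, where $w_j$ is the $j$th row of $\mathbf R/s_D$. Let $k'\leq k$ be the rank of $\mathbf R$. If $k'\geq1$, we identify the span of the rows with $\R^{k'}$, and apply Lemma~\ref{lem_minimax} with $\epsilon'$ and Lemma~\ref{lem_overlap} with $\epsilon''$. By rescaling, $\int\min(f_1,f_\rho)=\int\min(f_{1-\epsilon''},f_{1+\epsilon''})$. The bound (\ref{eqn_overlap}) decreases with the dimension, so the conditional probability of the event in (\ref{eqn_upper}) is at least
\begin{align}\label{eqn_lower}
\left(1-\frac1N\right)\exp\left(-\frac{k\epsilon''^2}{2(1-4\epsilon'')}-\frac65\,\epsilon''\sqrt k-\frac17\right).
\end{align}
If $k'=0$, the estimator is constant and is acceptable for at most one $i$, so the same bound holds.

The quantity (\ref{eqn_lower}) does not depend on $\mathbf R$ or $D$, so by (\ref{eqn_upper}) it is at most $\delta$. Letting $N\to\infty$ and $\epsilon''\downarrow\epsilon$ proves (\ref{eqn_sketch}). \qed

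\end{document}
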